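\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{propo}[thm]{Proposition}

\newcommand{\DOB}{\textsc{Diverse Out-Branchings}}
\newcommand{\RDOB}{\textsc{Rooted Diverse Out-Branchings}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tw}{\operatorname{tw}}

\title{Treewidth Bounds and a Polynomial Kernel\\ for Diverse Out-Branchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An out-branching of a digraph is a spanning tree whose arcs all point away from one vertex, the root. Two out-branchings are $k$-diverse if their arc sets have a symmetric difference of size at least $k$. We consider the problem of deciding whether a digraph has $\ell$ pairwise $k$-diverse out-branchings, each with at least $p$ leaves and at least $q$ internal vertices. Golovach, Majumdar and Saurabh gave a polynomial kernel for the undirected problem and left the directed one open.

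We show that the directed problem is fixed parameter tractable in $K=p+q+\lceil k/2\rceil\ell$, and that it has a kernel with $O(\ell K^3)$ vertices when the root is prescribed. For free roots, a known lower bound excludes a polynomial kernel unless $\mathrm{coNP}\subseteq\mathrm{NP/poly}$.

The algorithm rests on the following bound. If every arc of a digraph lies in an out-branching, and no out-branching has more than $\delta$ arcs outside another one, then the treewidth is at most $2\delta+1$.
\end{abstract}

\section{Introduction}

A combinatorial model rarely captures every constraint of an application. It is then useful to compute a few good solutions that differ substantially from each other, and to leave the final choice to the user. The parameterized complexity of such \emph{diverse} problems has been studied systematically since the work of Baste et al.~\cite{Baste}. Spanning trees of undirected graphs are among the basic examples. Here we treat their directed counterparts.

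An \emph{out-tree} of a digraph $D$ is a subdigraph obtained from a rooted tree by orienting all edges away from the root. If it contains every vertex of $D$ it is an \emph{out-branching}. Its vertices of out-degree 0 are \emph{leaves}, and the others are \emph{internal}. Out-branchings $T$ and $T'$ are \emph{$k$-diverse} if $|A(T)\triangle A(T')|\ge k$.

An instance of \DOB\ consists of a digraph $D$ and integers $p,q\ge0$ and $k,\ell\ge1$. The question is whether $D$ has $\ell$ pairwise $k$-diverse out-branchings, each with at least $p$ leaves and at least $q$ internal vertices. In \RDOB\ a vertex $r$ is also given, which has to be the root of all $\ell$ out-branchings. Both problems generalize directed Hamiltonian path problems, so they are NP-hard. Throughout the paper $n=|V(D)|$ and
\[
\kappa=\lceil k/2\rceil,\qquad s=\kappa\ell,\qquad K=p+q+s .
\]
Our parameter is $K$, which is polynomially equivalent to $p+q+k+\ell$. An \emph{FPT algorithm} runs in time $g(K)\cdot n^{O(1)}$ for a computable function $g$. A \emph{polynomial kernel} is a polynomial time algorithm that outputs an equivalent instance whose size and parameter are $K^{O(1)}$.

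For a single out-branching and a single constraint, the parameterized complexity is known. Following work of Alon et al.~\cite{Alon}, Bonsma and Dorn~\cite{BD} showed that an out-branching with $p$ leaves can be found in FPT time. Binkele-Raible et al.~\cite{BFFLSV} proved that this problem has a polynomial kernel if the root is given, and none otherwise unless $\mathrm{coNP}\subseteq\mathrm{NP/poly}$. Daligault and Thomass\'e~\cite{DT} gave a quadratic kernel and a constant factor approximation for the rooted case. For $q$ internal vertices, a kernel with $O(q^2)$ vertices is due to Gutin, Razgon and Kim~\cite{GRK}.

Work on diverse trees has concentrated on undirected graphs. Hanaka et al.~\cite{HKKO} maximize the sum of the pairwise distances in polynomial time. Fomin et al.~\cite{FGPPS} study pairwise diverse bases of a matroid, which does not cover out-branchings. Recently Golovach, Majumdar and Saurabh~\cite{GMS} obtained a kernel with $O(\ell K)$ vertices for the undirected version of our problem, which they call \textsc{Leaf\&Internal-Constrained Diverse Spanning Trees}. They pose its directed analogue as an open problem~\cite[Section~5]{GMS}.

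\medskip
\emph{We prove that \DOB\ has an FPT algorithm on all digraphs} (Theorem~\ref{thm:fpt}). Here the $\ell$ out-branchings may have different roots. To our knowledge, no such algorithm was known.

\medskip
\emph{We also prove that \RDOB\ has a kernel with $O(\ell K^3)$ vertices} (Theorem~\ref{thm:kernel}). The lower bound of~\cite{BFFLSV} carries over to free roots (Proposition~\ref{prop:nokernel}). So for both versions, fixed parameter tractability and the existence of a polynomial kernel are settled.

\paragraph{Overview of the techniques}
Any two out-branchings are linked by a sequence of single arc exchanges, and one exchange alters the number of leaves by at most one. So a large instance is positive as soon as it has three properties, which may be witnessed by unrelated out-branchings: some out-branching has many leaves, some has many internal vertices, and some two are far apart. It remains to understand the digraphs that lack one of these properties.

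Once the arcs that lie in no out-branching are deleted, all such digraphs have small treewidth. For the first two properties this follows from~\cite{BD} and~\cite{GRK}. For the third we prove a new bound, which uses the grouping of back arcs from~\cite{BD}.

For the kernel we treat the three cases separately, and the main one is that of few leaves. In undirected graphs this case is dominated by long paths of degree 2 vertices~\cite{GMS}. In digraphs the vertices of a long path may send many arcs elsewhere, and these arcs contribute to diversity. We give versions of the reduction rules of~\cite{DT} that preserve diversity, and bound the size of a reduced digraph by comparing two out-branchings whose root paths are as disjoint as possible.

Section~\ref{sec:prelim} contains definitions and the results that we quote. The FPT algorithm and the treewidth bound are in Section~\ref{sec:fpt}. The kernel is described in Section~\ref{sec:kernel}, and the size of reduced digraphs is bounded in Section~\ref{sec:size}.

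\section{Preliminaries}
\label{sec:prelim}

\paragraph{General definitions}
Digraphs are finite and have no loops or parallel arcs; 2-cycles are allowed. The arc $(u,v)$ has \emph{tail} $u$ and \emph{head} $v$. A \emph{dipath} is a directed path, and $u$ \emph{reaches} $v$ if there is a $(u,v)$-dipath. We write $N^-(v)$ and $N^+(v)$ for the in- and out-neighborhood of $v$, and $d^-(v)$ and $d^+(v)$ for their sizes. Vertex covers, tree decompositions and the treewidth $\tw(D)$ refer to the underlying undirected graph.

\paragraph{Definitions for out-branchings}
An \emph{$r$-branching} is an out-branching with root $r$. For an out-tree $T$, let $\lambda(T)$ and $\iota(T)$ be the numbers of leaves and of internal vertices. Then
\begin{equation}\label{eq:leaves}
\lambda(T)=1+\sum_{v\in V(T)}\max\{0,d^+_T(v)-1\}.
\end{equation}
In particular $T$ has fewer than $\lambda(T)$ \emph{branch vertices}, that is, vertices with at least two children. We write $u\preceq_T v$ if $u$ reaches $v$ in $T$, and $u\prec_T v$ if also $u\ne v$.

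Let $T$ be an out-branching and let $(u,v)\in A(D)\setminus A(T)$. We call $(u,v)$ a \emph{shortcut} of $T$ if $v\not\preceq_T u$. Making $u$ the parent of $v$ then gives another out-branching with the same root. As in~\cite{BD}, this operation is called the \emph{1-change} for $(u,v)$, and an arc that lies in no out-branching is called \emph{useless}. An arc that lies in no $r$-branching is \emph{$r$-useless}.

The \emph{distance} of two out-branchings is $\dist(T,T')=|A(T)\setminus A(T')|=\frac12|A(T)\triangle A(T')|$. This is a metric, and $T,T'$ are $k$-diverse if and only if $\dist(T,T')\ge\kappa$. If the roots agree, the distance is the number of vertices with different parents.

Suppose that $r$ reaches every vertex. Then $v$ \emph{dominates} $u$ if $v$ lies on every $(r,u)$-dipath. A vertex is \emph{free} if it is the head of at least two arcs that are not $r$-useless.

\begin{propo}\label{prop:extend}
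If the root of an out-tree $T$ reaches every vertex of $D$, then $T$ is contained in an out-branching with the same root and at least $\lambda(T)$ leaves. Consequently, if $r$ reaches every vertex, then an arc $(u,v)$ is $r$-useless if and only if $v$ dominates $u$.
\end{propo}
\begin{proof}
Add arcs leaving the current out-tree one at a time. No step decreases the number of leaves. For the second statement, apply this to a dipath from $r$ whose last arc is $(u,v)$.
\end{proof}

So useless and $r$-useless arcs can be recognized in polynomial time.

\begin{propo}\label{prop:lip}
For any two out-branchings, $|\lambda(T)-\lambda(T')|\le\dist(T,T')$.
\end{propo}
\begin{proof}
A vertex that is internal in $T$ and a leaf in $T'$ is the tail of an arc of $A(T)\setminus A(T')$.
\end{proof}

The next three propositions are known; see~\cite{Ito}, \cite{GRK} and~\cite{Tarjan}, respectively. We include the short proofs.

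\begin{propo}\label{prop:walk}
Any two out-branchings $T$ and $T'$ are joined by a sequence of out-branchings in which consecutive members have distance 1. If both are $r$-branchings, the sequence can be chosen to consist of $r$-branchings.
\end{propo}
\begin{proof}
Suppose that the roots agree. Take the vertices in order of their depth in $T'$, and give each one its parent from $T'$. The root path of this parent consists of vertices treated earlier, so every step is a 1-change or does nothing.

If the roots differ, let $x_0,\dots,x_j$ be a dipath from the root of $T'$ to the root of $T$. An $x_i$-branching becomes an $x_{i-1}$-branching if we delete the arc entering $x_{i-1}$ and add $(x_{i-1},x_i)$. After $j$ such steps the roots agree.
\end{proof}

\begin{propo}\label{prop:vc}
Let $n\ge2$ and let $r$ reach every vertex. In polynomial time one can find an $r$-branching $T$ and a vertex cover $Z$ of $D$ with $r\in Z$ and $|Z|\le2\iota(T)$.
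\end{propo}
\begin{proof}
Start with any $r$-branching. While some arc $(u,v)$ joins two leaves and $v$ has a sibling, make the 1-change for it. Each such step increases $\iota(T)$. At the end, let $Z$ consist of the internal vertices and the leaves without siblings.
\end{proof}

\begin{propo}\label{prop:two}
If $r$ reaches every vertex and there are $f$ free vertices, then $D$ has two $r$-branchings at distance $f$.
\end{propo}
\begin{proof}
Delete the $r$-useless arcs. Suppose that a nonempty set $X\subseteq V(D)\setminus\{r\}$ is entered by only one arc $(u,v)$. Then $v$ dominates all of $X$, so no other arc enters $v$. Hence, after doubling every arc whose head is not free, each nonempty set that avoids $r$ is entered by at least two arcs. By Edmonds' theorem~\cite{Edmonds}, this multidigraph has two arc-disjoint $r$-branchings. They differ exactly at the free vertices.
\end{proof}

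We use the following three results without proof.

\begin{thm}[Bonsma and Dorn~{\cite[Section~4]{BD}}]\label{thm:BD}
Let $D$ have an out-branching and no useless arcs. If every out-branching of $D$ has fewer than $j$ leaves, then $\tw(D)\le6j-5$.
\end{thm}

\begin{thm}[Daligault and Thomass\'e~\cite{DT}]\label{thm:DT}
If $r$ reaches every vertex, then in polynomial time one can find an $r$-branching $T$ such that no $r$-branching has more than $92\lambda(T)$ leaves.
\end{thm}

\begin{thm}[Georgiadis and Tarjan~\cite{GT}, see also Whitty~\cite{Whitty}]\label{thm:GT}
If $r$ reaches every vertex, then there are $r$-branchings $T_1$ and $T_2$ such that $v$ dominates $u$ whenever both $v\preceq_{T_1}u$ and $v\preceq_{T_2}u$.
\end{thm}

\section{An FPT Algorithm for \DOB}
\label{sec:fpt}

The following lemma justifies the positive answers given by both of our algorithms.

\begin{lemma}\label{lem:yes}
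Let $\mathcal B$ be the set of all out-branchings of $D$, or the set of all its $r$-branchings, and let $n\ge p+q+2s$. Suppose that $\mathcal B$ contains
\begin{itemize}
\item a member $T_1$ with $\lambda(T_1)\ge p+s$,
\item a member $T_2$ with $\iota(T_2)\ge q+s$, and
\item two members at distance at least $2s$.
\end{itemize}
Then $\mathcal B$ has $\ell$ pairwise $k$-diverse members, each with at least $p$ leaves and $q$ internal vertices.
\end{lemma}
\begin{proof}
Follow a sequence from $T_2$ to $T_1$ as in Proposition~\ref{prop:walk}, and let $T$ be its first member with $\lambda(T)\ge p+s$. Either $T=T_2$, or $\lambda(T)=p+s$ by Proposition~\ref{prop:lip}. In both cases $\iota(T)\ge q+s$.

By the triangle inequality, some $T'\in\mathcal B$ has distance at least $s$ from $T$. Along a sequence from $T$ to $T'$, the distance from $T$ changes by at most one in each step. So for $i=0,\dots,\ell-1$ there is an $S_i\in\mathcal B$ with $\dist(T,S_i)=i\kappa$. Then $\dist(S_i,S_j)\ge\kappa$ for $i\ne j$. Since $i\kappa\le s$, Proposition~\ref{prop:lip} gives $\lambda(S_i)\ge p$ and $\iota(S_i)\ge q$.
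\end{proof}

\begin{center}
\fbox{\begin{minipage}{0.9\textwidth}
\textbf{Algorithm 1.} Input: an instance $(D,p,q,k,\ell)$ of \DOB.
\begin{enumerate}
\item If no vertex reaches all others, answer NO.
\item Delete all useless arcs.
\item If $\tw(D)\ge6K$, answer YES.
\item Otherwise decide the instance on a tree decomposition of width less than $6K$.
\end{enumerate}
\end{minipage}}
\end{center}

The analysis uses Theorem~\ref{thm:diam}, which is proved in Section~\ref{sec:diam}.

\begin{thm}\label{thm:fpt}
Algorithm 1 solves \DOB\ in time $g(K)\cdot n^{O(1)}$, for a computable function $g$.
\end{thm}
\begin{proof}
Steps 1 and 2 are clearly correct. For Step 3, suppose that $\tw(D)\ge6K$. Then $n>6K\ge p+q+2s$. By Theorem~\ref{thm:BD}, some out-branching has at least $p+s$ leaves. The treewidth is at most the size of any vertex cover, so Proposition~\ref{prop:vc} gives an out-branching with at least $3K\ge q+s$ internal vertices. By Theorem~\ref{thm:diam}, some two out-branchings have distance at least $3K\ge2s$. So Lemma~\ref{lem:yes} applies.

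Bodlaender's algorithm~\cite{Bod} carries out the test of Step 3 in FPT time, and supplies the decomposition for Step 4. That an arc set forms an out-branching can be expressed in monadic second order logic with quantification over vertex and arc sets. The conditions on leaves, internal vertices and distances are expressed by naming $p$ vertices, $q$ vertices or $\kappa$ arcs. So the question is a sentence whose length is bounded by a function of $K$, and Courcelle's theorem~\cite{Cour} decides it in FPT time.
\end{proof}

\subsection{Bounding the Treewidth by the Distance of Out-Branchings}
\label{sec:diam}

As in~\cite{BD}, the tree of the decomposition below is an out-branching, and the bag of a vertex contains the heads of back arcs that pass over it. Our bags do not contain all leaves, whose number is not bounded here.

\begin{thm}\label{thm:diam}
Let $D$ have an out-branching and no useless arcs. If any two out-branchings of $D$ have distance at most $\delta$, then $\tw(D)\le2\delta+1$.
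\end{thm}
\begin{proof}
Fix an out-branching $T$ with root $r$, and let $F$ be the set of free vertices with respect to $r$. Then $|F|\le\delta$ by Proposition~\ref{prop:two}. For a vertex $z$, let $H(z)$ be the set of heads of the $r$-useless arcs $(u,v)$ with $v\prec_T z\preceq_T u$. Let the bag $X_z$ consist of $z$, its parent (if $z\ne r$), $F$ and $H(z)$.

We first check that these bags form a tree decomposition on $T$. An arc $(u,v)$ of $T$ has both ends in $X_v$. Now let $(u,v)\notin A(T)$. If this arc is not $r$-useless, then $v\in F$. If it is, then $v$ dominates $u$, so $v\prec_T u$ and $v\in H(u)$. In both cases $u,v\in X_u$. The vertices of $F$ are in all bags. Any other vertex $v$ lies in $X_v$, in the bags of its children, and in the bags $X_z$ with $v\in H(z)$. Since $v\in H(z)$ implies $v\in H(y)$ for all $y$ with $v\prec_T y\preceq_T z$, these bags form a subtree.

It remains to show that $|H(z)|\le\delta$. We may assume that there is an $r$-useless arc $(u,v)$ with $v\prec_T z\preceq_T u$. This arc lies in some out-branching, say with root $x$. So there is an $(x,u)$-dipath that avoids $v$. Since $v$ dominates $u$, it follows that $v$ lies on the $(r,x)$-dipath of $T$. Therefore $z$ reaches $x$ via $u$ and $v$, and so $z$ reaches every vertex.

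Take the subtree of $T$ rooted at $z$, and add one $r$-useless arc from this subtree to each vertex of $H(z)$. By Proposition~\ref{prop:extend}, the resulting out-tree is contained in an out-branching $T'$. None of the added arcs is in $T$, so $|H(z)|\le\dist(T',T)\le\delta$.
\end{proof}

\section{A Polynomial Kernel for \RDOB}
\label{sec:kernel}

In this section all out-branchings have root $r$. The answers YES and NO in Algorithm~2 stand for fixed positive and negative instances.

\begin{center}
\fbox{\begin{minipage}{0.9\textwidth}
\textbf{Algorithm 2.} Input: a rooted instance $(D,r,p,q,k,\ell)$.
\begin{enumerate}
\item If $r$ does not reach every vertex, answer NO. If $n<100K$, return the input.
\item Delete all $r$-useless arcs.
\item If at most $7K$ vertices are free, return the instance from Lemma~\ref{lem:free}.
\item Compute $T_2$ and $Z$ by Proposition~\ref{prop:vc}. If $\iota(T_2)<q+s$, return the instance from Lemma~\ref{lem:cover}.
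\item Compute $T_1$ by Theorem~\ref{thm:DT}. If $\lambda(T_1)<p+s$, set $q=0$, apply Rules 1--3 of Section~\ref{sec:rules} exhaustively, and return the result.
\item Answer YES.
\end{enumerate}
\end{minipage}}
\end{center}

We give the analysis first, and then prove the statements that it uses.

\begin{thm}\label{thm:kernel}
Algorithm 2 is a kernel for \RDOB\ with $O(\ell K^3)$ vertices.
\end{thm}
\begin{proof}
Let $f$ be the number of free vertices. Step 3 returns an equivalent instance with $O(K^3)$ vertices, by Lemma~\ref{lem:free} and $\ell\le K$. From now on $f>7K$.

If Step 4 applies, then $|Z|\le2K$. So $n\ge p+2|Z|$ and $f\ge3|Z|+s$, and Lemma~\ref{lem:cover} gives an equivalent instance with $O(K^3)$ vertices.

If Step 5 applies, then every $r$-branching has at most $L=92(p+s)$ leaves. It therefore has at least $100K-L\ge q$ internal vertices, and setting $q=0$ does not affect the answer. By Lemma~\ref{lem:rules}, the rules preserve both the answer and the bound $L$. By Theorem~\ref{thm:size}, the result has $O(s\ell L^2)=O(\ell K^3)$ vertices.

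In Step 6, Proposition~\ref{prop:two} gives two $r$-branchings at distance $f\ge2s$. Together with $T_1$ and $T_2$ they satisfy the hypotheses of Lemma~\ref{lem:yes}. All steps take polynomial time, and none of them increases $p$, $q$, $k$ or $\ell$.
\end{proof}

Prescribing the root is necessary.

\begin{propo}\label{prop:nokernel}
\DOB\ has no polynomial kernel unless $\mathrm{coNP}\subseteq\mathrm{NP/poly}$.
\end{propo}
\begin{proof}
The instance $(D,p,0,1,1)$ asks for one out-branching with at least $p$ leaves. A polynomial kernel would map it to an instance of size and parameter $p^{O(1)}$. The solutions of that instance can be written down and verified in time $p^{O(1)}$. The problem for a single out-branching is NP-complete, so we could reduce back to it and obtain a polynomial kernel for it. By~\cite{BFFLSV} this implies $\mathrm{coNP}\subseteq\mathrm{NP/poly}$.
\end{proof}

\subsection{Few Free Vertices}

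\begin{lemma}\label{lem:free}
Suppose that $r$ reaches every vertex, no arc is $r$-useless, and $f$ vertices are free. Then an equivalent instance with $O(p+(f+1)^2(f+\ell))$ vertices can be found in polynomial time.
\end{lemma}
\begin{proof}
Let $F$ be the set of free vertices, and call an arc \emph{fixed} if its head is not in $F$. The fixed arcs lie in every $r$-branching. They form a spanning forest of $f+1$ out-trees, rooted at the vertices of $F\cup\{r\}$, which we call \emph{blocks}. A \emph{tip} is a leaf of a block. These notions refer to the input digraph throughout the proof.

An $r$-branching is specified by one entering arc for each $w\in F$. Whether a choice of such arcs gives an $r$-branching depends only on the blocks that contain their tails. Vertices other than tips are always internal, and at most $f$ tips are internal in any $r$-branching.

First, for each block $C$ and each $w\in F$, delete all but $\ell$ of the arcs from non-tips of $C$ to $w$. If a member of a solution uses a deleted arc, replace it by one of the $\ell$ retained arcs that no other member uses. This changes no leaf set and decreases no distance. So the answer is preserved.

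Second, suppose that there are at least $p+f$ tips. Then every $r$-branching has at least $p$ leaves, and we set $p=0$. For each $C$ and $w$, delete all but $f+\ell$ of the arcs from tips of $C$ to $w$. Suppose that a member $T$ of a solution uses a deleted arc. Of the $f+\ell$ retained arcs, at most $\ell-1$ are used by other members, and at most $f$ have a tail that is internal in $T$. Using one of the remaining arcs instead decreases neither $\iota(T)$ nor any distance. So again the answer is preserved.

Now mark $F\cup\{r\}$, the tails of the remaining arcs into $F$, and one tip of each block. If the second reduction was not made, mark all tips. At most $(f+1)(2+f(f+2\ell))+p+f$ vertices are marked. Replace every block that has more than one vertex by a dipath through its marked non-tips, starting at its root, and attach its marked tips to the last vertex of this dipath. Discard the unmarked vertices, and decrease $q$ by the number of discarded non-tips, stopping at 0.

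The choices of arcs into $F$ that give $r$-branchings are the same as before, and so are their distances. Every marked vertex keeps its status as leaf or internal vertex. The discarded non-tips were always internal. The discarded tips were always leaves, and there are none unless $p=0$. So the new instance is equivalent.
\end{proof}

\subsection{A Small Vertex Cover}

In this case the diversity condition can be dropped. To see this we re-attach disjoint groups of leaves, as is done for undirected graphs in~\cite{GMS}.

\begin{lemma}\label{lem:cover}
Suppose that $r$ reaches every vertex, and let $Z$ be a vertex cover of size $z$ with $r\in Z$. If $n\ge p+2z$ and at least $3z+s$ vertices are free, then an equivalent instance with $O(z^3)$ vertices can be found in polynomial time.
\end{lemma}
\begin{proof}
Let $Y=V(D)\setminus Z$. Every internal vertex in $Y$ has a child in $Z$. So every $r$-branching has at most $2z$ internal vertices, and thus at least $p$ leaves. Given an $r$-branching $T$, select one child of each internal vertex in $Z$. Call a vertex of $Y$ \emph{busy} if it is internal or selected. At most $2z$ vertices are busy.

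We claim that the instance is positive as soon as one $r$-branching $T$ has $\iota(T)\ge q$. Indeed, at least $s=\kappa\ell$ free vertices of $Y$ are not busy. Choose $\ell$ disjoint groups of $\kappa$ of them. Let $S_i$ arise from $T$ by giving each vertex of the $i$th group a different parent, which lies in $Z$. Only unselected leaves are moved, so $S_i$ is an $r$-branching with $\iota(S_i)\ge\iota(T)$. Also $\dist(S_i,S_j)=2\kappa$ for $i\ne j$. This proves the claim, and we may set $p=0$ and $k=\ell=1$.

For each $u\in Z$ mark $2z$ vertices of $Y\cap N^+(u)$. For each ordered pair $u,v\in Z$ mark $2z$ vertices of $Y\cap N^+(u)\cap N^-(v)$. If one of these sets is smaller, mark all of it. Let $D'$ be induced by $Z$ and the marked vertices, so $D'$ has $O(z^3)$ vertices. An $r$-branching of $D'$ extends to one of $D$ without losing internal vertices.

Conversely, let $T$ be an $r$-branching of $D$. Make a request $(u)$ for each $u\in Z$ whose selected child is an unmarked vertex of $Y$. Make a request $(u,v)$ for each $v\in Z$ whose parent is an unmarked vertex of $Y$, where $u$ is the grandparent of $v$. The number of requests plus the number of marked busy vertices is at most $2z$. The set corresponding to a request contains an unmarked vertex, and hence $2z$ marked ones. So we can assign to the requests distinct marked vertices from their sets, none of which is busy.

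For each request $(u)$ or $(u,v)$, make the assigned vertex a child of $u$. For a request $(u,v)$, also make it the parent of $v$. Then delete the unmarked vertices of $Y$. Every vertex of $Z\setminus\{r\}$ keeps its nearest proper ancestor in $Z$, so we obtain an $r$-branching of $D'$. Internal vertices of $T$ that are marked or in $Z$ stay internal, and each deleted internal vertex is replaced by at least one new one. Hence $(D',r,0,q,1,1)$ is equivalent to the input.
\end{proof}

\subsection{Few Leaves}
\label{sec:rules}

Let $q=0$, and let $r$ reach every vertex. A vertex $v$ is a \emph{link} if $N^-(v)=N^+(v)$ and this set has exactly two elements. We always apply the first of the following rules that is applicable. If none is, $D$ is \emph{reduced}. The rules are modelled on those of Daligault and Thomass\'e~\cite{DT} for a single out-branching.

\begin{description}
\item[Rule 1.] Delete an arc $(u,w)$ if every $(r,u)$-dipath that avoids $w$ contains at least $\ell$ vertices of $N^-(w)\setminus\{u\}$. This includes all $r$-useless arcs, for which no such dipath exists.
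\item[Rule 2.] Contract an arc $(u,v)$ with $d^+(u)=d^-(v)=1$. If $u=r$, the new vertex is the root.
\item[Rule 3.] If $x_1,\dots,x_m$ is a dipath of $m=\kappa(\ell+1)+1$ links, delete $x_2$ and add the arcs $(x_1,x_3)$ and $(x_3,x_1)$.
\end{description}

\begin{lemma}\label{lem:rules}
For $q=0$, Rules 1--3 preserve the answer and the existence of an $r$-branching, and they do not increase the maximum number of leaves of an $r$-branching. They can be applied exhaustively in polynomial time.
\end{lemma}
\begin{proof}
Rule 1 is tested by a shortest path computation, and every rule decreases the number of arcs. This gives the time bound.

\emph{Rule 1.} Let $T$ be an $r$-branching that contains $(u,w)$. Its $(r,u)$-dipath avoids $w$, so it contains $\ell$ further in-neighbors of $w$. These are internal in $T$, and their arcs to $w$ are shortcuts. The 1-change for any of them removes $(u,w)$ and loses no leaf. If $T$ belongs to a solution, we choose an arc that none of the other $\ell-1$ members uses. Then no distance decreases. Repeating this for the other members gives a solution without $(u,w)$.

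\emph{Rule 2.} The arc $(v,u)$ is absent, since it would be $r$-useless. So the contraction creates no loops or parallel arcs. It induces a bijection between the $r$-branchings of the two digraphs, which preserves distances and numbers of leaves.

\emph{Rule 3.} Let $x_0$ and $x_{m+1}$ be the second neighbors of $x_1$ and $x_m$. No arc enters $r$, so $r$ is not a link. Since $r$ reaches the dipath, $x_0$ and $x_{m+1}$ do not lie on it. Two vertices cannot be parents of each other. So for every $r$-branching there is a \emph{break} $b\in\{0,\dots,m\}$ such that $x_i$ has parent $x_{i-1}$ for $1\le i\le b$, and parent $x_{i+1}$ for $b<i\le m$.

Fix the parents of all vertices outside the dipath. Whether a break $b$ completes them to an $r$-branching depends only on which of the cases $b=0$, $0<b<m$ and $b=m$ holds. The same is true for the number of leaves, because in the middle case exactly two leaves lie on the dipath. Neither depends on the length of the dipath, which has at least two vertices before and after the reduction. The dipath contributes $|b-b'|$ to the distance of two $r$-branchings with breaks $b$ and $b'$.

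Consider a solution for $D$. Its breaks, together with $0$ and $m$, divide $[0,m]$ into at most $\ell+1$ intervals. One of these has length greater than $\kappa$. Subtract 1 from all breaks at or beyond its right end. This gives $r$-branchings of the new digraph, each in the same case as before. Two members whose breaks lie on opposite sides of the interval still have distance at least $\kappa$, and the other distances are unchanged. Conversely, given $r$-branchings of the new digraph, replace each break $m-1$ by $m$ and keep the others. This preserves the three cases and decreases no distance.
\end{proof}

\section{An Upper Bound for the Size of Reduced Digraphs}
\label{sec:size}

Throughout this section $D$ is reduced, $r$ reaches every vertex, and no $r$-branching has more than $L$ leaves. We need two lemmas, whose proofs follow that of the main bound.

\begin{lemma}\label{lem:indeg}
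Every vertex of $D$ has in-degree at most $\ell L$.
\end{lemma}

\begin{lemma}\label{lem:heads}
For every $r$-branching $T$, at most $12L$ vertices are heads of shortcuts of $T$.
\end{lemma}

\begin{thm}\label{thm:size}
The digraph $D$ has at most $800\,s\ell L^2$ vertices.
\end{thm}
\begin{proof}
Let $T_1$ and $T_2$ be as in Theorem~\ref{thm:GT}, and let $H$ be the set of heads of shortcuts of $T_1$ or $T_2$. Let $W$ consist of $r$, the vertices of $H$, their in-neighbors, and the leaves and branch vertices of $T_1$ and $T_2$. By the two lemmas,
\[
|W|\le1+24L+24\ell L^2+4L\le53\ell L^2 .
\]
Every $v\notin W$ has exactly one child in $T_i$, which we denote by $c_i(v)$. We show that all but $5|W|$ vertices are links.

\medskip\noindent
\textbf{Claim 1.} \emph{Let $(u,v)$ be an arc with $v\notin H$. If it is not in $T_i$, then $v\prec_{T_i}u$. Moreover, it lies in $T_1$ or in $T_2$.}

The first part holds because the arc is not a shortcut. If the arc were in neither out-branching, then $v$ would dominate $u$, and Rule 1 would apply.

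\medskip\noindent
\textbf{Claim 2.} \emph{Let $v\notin W$. Then $N^+(v)=\{c_1(v),c_2(v)\}$, these two vertices are distinct, and $c_1(v)\prec_{T_2}v$ and $c_2(v)\prec_{T_1}v$.}

No out-neighbor of $v$ is in $H$, so Claim 1 determines $N^+(v)$. If $c_1(v)=c_2(v)=w$, then Claim 1 also gives $d^-(w)=1$, and Rule 2 applies. So the two children differ. Hence $(v,c_1(v))\notin A(T_2)$ and $(v,c_2(v))\notin A(T_1)$, and Claim 1 gives the last two relations.

\medskip\noindent
\textbf{Claim 3.} \emph{A vertex $v\notin W$ dominates no other vertex.}

Suppose that $v$ dominates $x\ne v$. Then $c_1(v)\preceq_{T_1}x$. By Claim 2, the $(r,c_1(v))$-dipath of $T_2$ avoids $v$. So does the $(c_1(v),x)$-dipath of $T_1$. Together they contain an $(r,x)$-dipath that avoids $v$, a contradiction.

\medskip\noindent
\textbf{Claim 4.} \emph{If $v$, $w=c_1(v)$ and $y=c_2(w)$ lie outside $W$, then $y=v$. The same holds with the indices exchanged.}

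Claim 2 gives $y\prec_{T_1}w$, so $y\preceq_{T_1}v$. It also gives $w\prec_{T_2}v$. Since $y$ is the only child of $w$ in $T_2$, we get $y\preceq_{T_2}v$. Therefore $y$ dominates $v$, and $y=v$ by Claim 3.

\medskip
Now suppose that none of
\[
v,\quad c_1(v),\quad c_2(v),\quad c_2(c_1(v)),\quad c_1(c_2(v))
\]
is in $W$. By Claim 4, the parents of $v$ in $T_1$ and $T_2$ are $c_2(v)$ and $c_1(v)$. By Claims 1 and 2, $v$ is a link. Each of the five displayed expressions is an injective function of $v$ where it is defined. So at most $5|W|$ vertices are not links.

Delete these vertices, which include $r$, from $T_1$. A link has at most one child, so what remains is a union of dipaths of links. Each dipath starts at a child of a deleted vertex, so by~\eqref{eq:leaves} there are at most $5|W|+L$ of them. Since Rule 3 does not apply, each has at most $\kappa(\ell+1)\le2s$ vertices. Altogether
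\[
n\le5|W|+2s(5|W|+L)\le800\,s\ell L^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:indeg}]
No arc enters $r$, so let $w\ne r$. Give weight 1 to the in-neighbors of $w$ and weight 0 to all other vertices. Since Rule 1 does not apply, every in-neighbor of $w$ is reached from $r$ in $D-w$ by a dipath of weight at most $\ell$. Take a shortest path tree of $D-w$ from $r$, and keep only its dipaths to $N^-(w)$. This out-tree contains $N^-(w)$, and it has at most $L$ leaves by Proposition~\ref{prop:extend}. Each of its dipaths from $r$ to a leaf contains at most $\ell$ vertices of $N^-(w)$.
\end{proof}

The last proof passes to two acyclic subdigraphs, an idea that is also used in~\cite{DT}.

\begin{proof}[Proof of Lemma~\ref{lem:heads}]
Consider a preorder of $T$, and the preorder obtained by reversing the order of the children at every vertex. The arcs of $T$ go forward in both orders, and every shortcut goes forward in at least one. Fix one of the two orders, and let $m$ be the number of heads of forward shortcuts. It suffices to show that $m\le6L$.

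For each of these $m$ vertices fix one forward shortcut entering it. Independently for each vertex, choose this shortcut or the entering arc of $T$, each with probability $1/2$. Call the $2m$ arcs involved \emph{optional}. All other vertices keep their parents. Only forward arcs are used, so the result $T^*$ is an $r$-branching.

Let $X_u$ be the out-degree of $u$ in $T^*$, and let $d_u$ be the number of optional arcs leaving $u$. These have distinct heads, so they are chosen independently. We claim that $\mathbb E|X_u-1|\ge d_u/6$. If $\mathbb EX_u\ge3/2$, then
\[
\mathbb E|X_u-1|\ge\mathbb EX_u-1\ge\mathbb EX_u/3\ge d_u/6 .
\]
If $\mathbb EX_u<3/2$ and $d_u>0$, then $X_u$ is the sum of $d_u\in\{1,2\}$ fair coin flips, and $\mathbb E|X_u-1|=1/2$. This proves the claim.

By~\eqref{eq:leaves} we have $\sum_u|X_u-1|=2\lambda(T^*)-1<2L$. Taking expectations gives $2m/6<2L$, as required.
\end{proof}

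\section{Discussion}

Theorem~\ref{thm:diam} is tight up to a constant factor, since the complete digraph has treewidth $n-1$ and all its distances are at most $n-1$. We do not know the best constant.

The kernel is probably far from smallest. For $\ell=1$ and a single constraint, quadratic kernels are known~\cite{DT,GRK}, and the undirected problem has a kernel with $O(\ell K)$ vertices~\cite{GMS}. A first step would be to reach $O(\ell K^2)$ vertices. In the case of few leaves, this seems to require shortening many dipaths of links together, whereas Rule 3 treats them one at a time.

We have not answered everything that is asked in~\cite{GMS}. We do not determine the classical complexity of the case $p=q=0$. Also, the authors consider a second problem, in which the condition on $q$ is replaced by a given set $V_{\rm NT}$ of vertices that have to be internal. Proposition~\ref{prop:nokernel} holds for its directed analogue too, by taking $V_{\rm NT}=\emptyset$, but the rooted version remains open.

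The difficulty is that Lemma~\ref{lem:yes} combines properties of different out-branchings, and prescribed vertices do not allow this. Consider the digraph with arcs $(r,a)$, $(r,b)$, $(a,x)$, $(b,x)$, $(x,u)$, $(x,v)$, $(u,a)$ and $(v,b)$. It has no useless arcs, and each of $u$ and $v$ is internal in some $r$-branching, but there is no $r$-branching in which both are. It would be interesting to know whether the rooted problem has a kernel of size polynomial in $|V_{\rm NT}|$, even for $\ell=1$ and $p=0$.

{\small
\begin{thebibliography}{99}

\bibitem{Alon} N.~Alon, F.~V. Fomin, G.~Gutin, M.~Krivelevich, and S.~Saurabh, \emph{Spanning directed trees with many leaves}, SIAM J. Discrete Math., 23 (2009), pp.~466--476.

\bibitem{Baste} J.~Baste, M.~R. Fellows, L.~Jaffke, T.~Masa\v{r}\'{\i}k, M.~de~Oliveira~Oliveira, G.~Philip, and F.~A. Rosamond, \emph{Diversity of solutions: An exploration through the lens of fixed-parameter tractability theory}, Artificial Intelligence, 303 (2022), 103644.

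\bibitem{BFFLSV} D.~Binkele-Raible, H.~Fernau, F.~V. Fomin, D.~Lokshtanov, S.~Saurabh, and Y.~Villanger, \emph{Kernel(s) for problems with no kernel: On out-trees with many leaves}, ACM Trans. Algorithms, 8 (2012), article 38.

\bibitem{Bod} H.~L. Bodlaender, \emph{A linear-time algorithm for finding tree-decompositions of small treewidth}, SIAM J. Comput., 25 (1996), pp.~1305--1317.

\bibitem{BD} P.~Bonsma and F.~Dorn, \emph{Tight bounds and faster algorithms for directed max-leaf problems}, arXiv preprint, 2008.

\bibitem{Cour} B.~Courcelle, \emph{The monadic second-order logic of graphs. I. Recognizable sets of finite graphs}, Inform. and Comput., 85 (1990), pp.~12--75.

\bibitem{DT} J.~Daligault and S.~Thomass\'e, \emph{On finding directed trees with many leaves}, in IWPEC 2009, vol.~5917 of LNCS, Springer, 2009, pp.~86--97. arXiv:0904.2658.

\bibitem{Edmonds} J.~Edmonds, \emph{Edge-disjoint branchings}, in Combinatorial Algorithms, Algorithmics Press, 1973, pp.~91--96.

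\bibitem{FGPPS} F.~V. Fomin, P.~A. Golovach, F.~Panolan, G.~Philip, and S.~Saurabh, \emph{Diverse collections in matroids and graphs}, Math. Program., 204 (2024), pp.~415--447.

\bibitem{GT} L.~Georgiadis and R.~E. Tarjan, \emph{Dominator tree certification and divergent spanning trees}, ACM Trans. Algorithms, 12 (2016), article 11.

\bibitem{GMS} P.~A. Golovach, D.~Majumdar, and S.~Saurabh, \emph{Polynomial kernels for spanning tree with diversity requirements}, in WG 2026. arXiv:2604.24571.

\bibitem{GRK} G.~Gutin, I.~Razgon, and E.~J. Kim, \emph{Minimum leaf out-branching and related problems}, Theoret. Comput. Sci., 410 (2009), pp.~4571--4579.

\bibitem{HKKO} T.~Hanaka, Y.~Kobayashi, K.~Kurita, and Y.~Otachi, \emph{Finding diverse trees, paths, and more}, in AAAI 2021, pp.~3778--3786.

\bibitem{Ito} T.~Ito, Y.~Iwamasa, Y.~Kobayashi, Y.~Nakahata, Y.~Otachi, and K.~Wasa, \emph{Reconfiguring (non-spanning) arborescences}, Theoret. Comput. Sci., 943 (2023), pp.~131--141.

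\bibitem{Tarjan} R.~E. Tarjan, \emph{Edge-disjoint spanning trees and depth-first search}, Acta Inform., 6 (1976), pp.~171--185.

\bibitem{Whitty} R.~W. Whitty, \emph{Vertex-disjoint paths and edge-disjoint branchings in directed graphs}, J. Graph Theory, 11 (1987), pp.~349--358.

\end{thebibliography}
}

\end{document}
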